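\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{cmt}{Center manifold theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\L{{\bf L}}
\def\rmi{\mathrm{i}}
\def\crit{\mathrm{crit}}
\def\calO{\mathcal{O}}
\def\calE{\mathcal{E}}
\def\DT{\Delta T}

\begin{document}
\title{A short proof of global stability and supercritical bifurcation in a two-fluid model for tokamak plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main results of Zhelyazov, Han-Kwan and Rademacher on the laminar state of a viscous two-temperature plasma model. This state is globally stable outside an explicit interval of temperature differences, and it loses stability through supercritical Andronov-Hopf bifurcations. In the frame that moves with the mean drift, the sum and the difference of the densities solve a convection system with a reflection symmetry. The reduced equation is then real, and one integration by parts shows that its cubic coefficient is minus a square. A single argument covers the generic threshold, the degenerate threshold and every critical wavenumber. In the same variables, global stability follows by testing each equation once.
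\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We consider the densities $\rho^\pm$ of a hot and a cold plasma component with constant temperatures $T^\pm$, governed by
\begin{equation}\label{model}
\left\{
\begin{aligned}
\partial_t\rho^\pm &= T^\pm\partial_{x_2}\rho^\pm-E^\perp\cdot\nabla\rho^\pm+\nu\nabla^2\rho^\pm,\\
E&=-\nabla V,\qquad -\nabla^2V=\rho^++\rho^--1,
\end{aligned}
\right.
\end{equation}
on $\Omega=(0,L_1)\times\R/L_2\Z$, where $E^\perp=(E_2,-E_1)^T$ and $\nu>0$. The laminar steady state is
\[
\rho_{ss}=(\rho^+_{ss},\rho^-_{ss})=(1-x_1/L_1,\;x_1/L_1),
\]
and on $\partial\Omega$ we impose $V=0$ and $\rho=\rho_{ss}$. We write
\[
\DT=T^+-T^-,\qquad \ell=L_2/L_1,\qquad \DT_*=4L_1/\pi^2 .
\]

The inviscid model is due to Han-Kwan \cite{HK}, who proved nonlinear stability by means of a conserved energy. The viscous problem was analyzed by Zhelyazov, Han-Kwan and Rademacher \cite{ZHR}. Our purpose is to give simpler proofs of their two main results, which are the following.

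\paragraph{Global stability (Theorem \ref{t:global})} If $\DT<0$ or $\DT>\DT_*$, then $\|\rho-\rho_{ss}\|_{L^2}^2$ decays at the exponential rate $2\pi^2\nu/L_1^2$ for all initial data. No larger set of $\DT$ is stable for all $\nu$ and $L_2$.

\paragraph{Local bifurcations (Theorem \ref{t:main}, Corollaries \ref{c:circle}, \ref{c:hopf})} Each spatial harmonic is unstable on a possibly empty interval $(\DT_1,\DT_2)$. Whenever a single harmonic destabilizes $\rho_{ss}$, the bifurcation is a supercritical Andronov-Hopf bifurcation to stable travelling waves. Near the degenerate case $\DT_1=\DT_2$, the two thresholds are joined by an arc of such waves. The critical harmonic is the lowest one if $\ell\le2\sqrt2$, and also at $\DT_2$ if $\nu$ is small (Theorem \ref{t:primary}).

\medskip
The only earlier proof we know of is that of \cite{ZHR}; all our comparisons refer to its arXiv version of March 2013. It works in the frame of the cold component and evaluates the general formulas for the complex Hopf coefficients. This takes the adjoint operator, its normalized eigenfunction and three auxiliary linear problems. The degenerate case, higher harmonics and the travelling wave property are each given a further argument.

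Here we pass to the frame of the mean drift, where the system has a reflection symmetry and the bifurcation is stationary. The linear coefficient of the reduced equation is an explicit real eigenvalue. The cubic coefficient is given by the one-line identity \eqref{key}, which displays its sign. No adjoint problem or normal form transformation is needed, and the three further arguments disappear.

The ingredients come from convection theory. Apart from one linear term, our system \eqref{sys} is the stress-free Rayleigh-B\'enard problem at Prandtl number one. Such analogies are well known for edge plasmas; see \cite{WHLAM} and its references. That rolls saturate by distorting the mean profile goes back to Malkus and Veronis \cite{MV}. Deducing supercriticality from the skew-symmetry of advection is classical for the B\'enard problem; see Yudovich \cite{Yu} and Ma and Wang \cite{MW}. That theory uses a linearization which is symmetric in the energy norm, and the extra term destroys this property. We observe that it suffices to symmetrize the critical $2\times2$ block, which a constant weight achieves. The Fourier analysis in \S\ref{s:spec} is that of \cite{ZHR} in the new variables, and the energy in \S\ref{s:global} is that of \cite{HK,ZHR}. We assume no result from any of these papers. Besides standard parabolic theory we use only the center manifold theorem, as does \cite{ZHR}.

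\medskip
The new variables are introduced in \S\ref{s:ref} and the spectrum is computed in \S\ref{s:spec}. The reduction is carried out in \S\ref{s:center} and transferred to the other frames in \S\ref{s:tw}. Global stability is proved in \S\ref{s:global}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reformulation and setting}\label{s:ref}

Put $\bar T=(T^++T^-)/2$, $\tau=\DT/2$ and $\beta=2/L_1$. We use the coordinates $x=x_1$, $y=x_2+\bar Tt$, in which
\[
E^\perp\cdot\nabla f=\{V,f\}:=V_xf_y-V_yf_x .
\]
The deviations $u^\pm=\rho^\pm-\rho^\pm_{ss}$ satisfy
\[
u^\pm_t+\{V,u^\pm\}=\nu\nabla^2u^\pm\pm(\tau u^\pm-V/L_1)_y .
\]
Hence \eqref{model} is equivalent to the following system for $w=u^++u^-$ and $\theta=u^+-u^-$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
w_t+\{V,w\}&=\nu\nabla^2w+\tau\theta_y,\\
\theta_t+\{V,\theta\}&=\nu\nabla^2\theta+(\tau w-\beta V)_y,\\
-\nabla^2V&=w,
\end{aligned}
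\right.
\end{equation}
with $w=\theta=V=0$ on $\partial\Omega$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the scalar product and norm of $L^2(\Omega)$.

We rely on two properties of \eqref{sys}. First, since $E^\perp$ is divergence free,
\begin{equation}\label{skew}
\langle\{V,f\},g\rangle=-\langle f,\{V,g\}\rangle,\qquad f,g\in H^1_0(\Omega).
\end{equation}
Second, \eqref{sys} is invariant under translations in $y$ and under the reflection
\begin{equation}\label{refl}
(w,\theta,V)(x,y)\mapsto(-w,\theta,-V)(x,-y).
\end{equation}
Indeed, the two sign changes in the operator $\{V,\cdot\}$ cancel, so every term of the first and third equations changes sign and no term of the second does.

For $u=(w,\theta)$ we write \eqref{sys} as
\begin{equation}\label{abs}
u_t=\L u-B(u,u),\qquad B(u,\tilde u)=\big(\{V,\tilde w\},\{V,\tilde\theta\}\big),
\end{equation}
where $V$ is the potential of $u$ and $\L u$ is the right-hand side of the first two equations. Let
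\[
X=(H^1_0)^2,\qquad Y=(H^2\cap H^1_0)^2,\qquad Z=\{u\in Y:\nabla^2u\in X\}\subset(H^3)^2 .
\]
In $X$ the operator $-\nabla^2$ is positive and self-adjoint, with domain $Z$ and compact resolvent, and its square root has domain $Y$. The derivative $\partial_y$ preserves the Dirichlet condition, so $\L-\nu\nabla^2$ is bounded from $Z$ to $Y$ and from $Y$ to $X$. Thus $-\L$ is sectorial with compact resolvent. Finally, $B:Z\times Z\to Y$ is bounded, because $H^2$ is an algebra and each product in the bracket contains a $y$-derivative, which vanishes on $\partial\Omega$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectrum of the linearization}\label{s:spec}

For $k=(k_1,k_2)\in\Z^2$ with $k_1\ge1$, set
\[
p_k=\frac{\pi k_1}{L_1},\quad q_k=\frac{2\pi k_2}{L_2},\quad \Lambda_k=p_k^2+q_k^2,\quad g_k=\sin(p_kx)\,e^{\rmi q_ky}.
\]
The $g_k$ form an orthogonal basis, and $-\nabla^2g_k=\Lambda_kg_k$.

\begin{lemma}\label{l:spec}
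The spectrum of $\L$ is the set of numbers
\[
\lambda_k^\pm=-\nu\Lambda_k\pm|q_k|\sqrt{\tau(\beta/\Lambda_k-\tau)} .
\]
Their real parts tend to $-\infty$ as $|k|\to\infty$, locally uniformly in the parameters. Only $\lambda_k^+$ with $k_2\neq0$ can have nonnegative real part, and for these $\Re\lambda_k^+$ has the sign of
\[
d_k=\frac{\DT}{L_1\Lambda_k}-\frac{\DT^2}{4}-\frac{\nu^2\Lambda_k^2}{q_k^2}.
\]
\end{lemma}

\begin{proof}
The operator $\L$ is block diagonal, and acts on $\C^2g_k$ by
\begin{equation}\label{block}
M_k=-\nu\Lambda_k\,\mathrm{Id}+\rmi q_k\begin{pmatrix}0&\tau\\ \tau-\beta/\Lambda_k&0\end{pmatrix}.
\end{equation}
The eigenvalues of $M_k$ are $\lambda_k^\pm$, and $\Re\lambda_k^\pm\le-\nu\Lambda_k+\sqrt{|\tau|\beta}$. The last claim holds because $d_k$ is the radicand minus $(\nu\Lambda_k/q_k)^2$.
\end{proof}

For $\DT\le0$ all $d_k$ are negative, and for $\DT>0$ they decrease strictly in $k_1$. So the following says exactly that one pair of conjugate modes is critical and all others are stable.

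\begin{hypothesis}\label{hyp}
There is $n\ge1$ such that $d_{(1,n)}=0$, while $d_{(1,m)}<0$ for all other $m\ge1$.
\end{hypothesis}

This is the spectral assumption of the bifurcation theorems in \cite[\S5]{ZHR}. Given $n$, we abbreviate $p_k,q_k,\Lambda_k,\lambda_k^+$ at $k=(1,n)$ by $p,q,\Lambda,\sigma$. With $\DT_0=2/(L_1\Lambda)$ we have
\begin{equation}\label{sigma}
\sigma=\frac q2\sqrt{\DT(2\DT_0-\DT)}-\nu\Lambda .
\end{equation}
As a function of $\DT$, this has zeros if and only if $\nu\le\nu_\crit:=q/(L_1\Lambda^2)$. They are
\begin{equation}\label{roots}
\DT_j=\DT_0\Big(1+(-1)^j\sqrt{1-\nu^2/\nu_\crit^2}\Big),\qquad j=1,2,
\end{equation}
and $\Re\sigma>0$ precisely between them.

\begin{theorem}\label{t:primary}
Let $n=1$ and $\nu\le\nu_\crit$. Hypothesis \ref{hyp} holds at $\DT=\DT_j$ if and only if
\begin{equation}\label{prim}
\frac{\DT}{L_1\Lambda_{(1,1)}\Lambda_{(1,m)}}+\nu^2\Big(1-\frac{\ell^4}{16m^2}\Big)>0\qquad\text{for all }m\ge2 .
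\end{equation}
If $\ell\le2\sqrt2$, this is true at both thresholds, and the spectrum is stable for all $\DT\notin[\DT_1,\DT_2]$. For any $\ell$, it is true at $\DT_2$ when $\nu$ is small enough.
\end{theorem}

\begin{proof}
Since $\Lambda_{(1,m)}=p^2+m^2q^2$ and $p/q=\ell/2$, the left-hand side of \eqref{prim} equals $(d_{(1,1)}-d_{(1,m)})/((m^2-1)q^2)$. This gives the equivalence. For $\DT>0$ the inequality can fail only for $2\le m<\ell^2/4$. If $\ell\le2\sqrt2$ there is no such $m$, so $d_{(1,1)}$ is the largest $d_k$ for every $\DT>0$. In general there are finitely many such $m$, and they satisfy \eqref{prim} at $\DT_2\ge\DT_0$ once $\nu$ is small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Center manifold reduction}\label{s:center}

Fix $L_1,L_2$ and a point $(\DT,\nu)$ at which Hypothesis \ref{hyp} holds. Let $\mu=(\mu_1,\mu_2)$ be the deviation of $(\DT,\nu)$ from this point. Any $n$ is allowed, and so is $\DT_1=\DT_2$.

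\begin{theorem}\label{t:main}
For small $\mu$, system \eqref{abs} has a two-dimensional center manifold through $u=0$, which is locally invariant, locally exponentially attracting and invariant under translations in $y$. In a coordinate $z\in\C$ the flow on it is
\begin{equation}\label{red}
\frac{dz}{dt}=z\,f(|z|,\mu),\qquad f(s,\mu)=\sigma+bs^2+\calO\big(s^2(|\mu|+s^2)\big).
\end{equation}
Here $f$ is real, $C^4$ and even in $s$, the eigenvalue $\sigma=\sigma(\mu)$ is given by \eqref{sigma}, and, with $\nu$ taken at $\mu=0$,
\[
b=-\frac{q^2}{16\,\nu\Lambda^2}<0 .
\]
\end{theorem}

\begin{corollary}\label{c:circle}
Let $\mu$ be small. If $\sigma\le0$, then $u=0$ is asymptotically stable. If $\sigma>0$, the small nonzero equilibria of \eqref{abs} form one circle $|z|=s_*$. It is asymptotically stable and is reached from $u=0$ by heteroclinic orbits. Moreover:
\begin{enumerate}
\item Suppose that $\DT_1<\DT_2$ at $\mu=0$. Fix $\nu$ and let $\DT=\DT_j+\mu_1$. Then $\sigma$ crosses zero with slope
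\begin{equation}\label{slope}
\sigma'=\frac{q^2(\DT_0-\DT_j)}{4\nu\Lambda},\qquad \operatorname{sgn}\sigma'=-(-1)^j,
\end{equation}
and on the unstable side $s_*^2=2\Lambda(\DT_2-\DT_1)|\mu_1|+\calO(\mu_1^2)$.
\item Suppose that $\DT_1=\DT_2$ at $\mu=0$. For each $\nu$ slightly below $\nu_\crit$, the circles form a single branch over $\DT\in(\DT_1,\DT_2)$, which ends on both sides in a bifurcation as in part 1.
\end{enumerate}
\end{corollary}

We use the following standard result, in its version with parameters, symmetry and no unstable spectrum; see \cite[\S\S2.2--2.3]{HI} and \cite[Chapter 6]{Henry}.

\begin{cmt}
Let $-A$ be sectorial in a Hilbert space $X$, with domain $Z$ and compact resolvent, and let $Y=X^{1/2}$. Assume that $A$ has no spectrum in $\Re\lambda>0$. Let $P$ be its spectral projection for the imaginary axis, with range $E_c$. Let $R:Z\times\R^2\to Y$ be smooth near the origin, with $R(0,\mu)=0$ and $D_uR(0,0)=0$, and let a group of linear isometries of $X,Y,Z$ commute with $A$ and $R(\cdot,\mu)$.

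Then for any finite $N\ge2$ there is an equivariant $C^N$ map $\psi$ from a neighbourhood of the origin in $E_c\times\R^2$ to $Z\cap\ker P$, with $\psi(0,\mu)=0$ and $D_u\psi(0,0)=0$, such that the following holds for $u_t=Au+R(u,\mu)$ and small $\mu$. The graph of $\psi(\cdot,\mu)$ is locally invariant, is locally exponentially attracting, and contains every solution that is small for all $t\in\R$. Small compact invariant sets that are asymptotically stable within the graph are asymptotically stable.
\end{cmt}

\begin{proof}[Proof of Theorem \ref{t:main}]
At $\mu=0$ we have $\sigma=0$, so $0<\tau<\beta/\Lambda$. Define $r>0$ by $\tau r^2=\beta/\Lambda-\tau$. By \eqref{block}, $M_{(1,n)}$ has the eigenvectors $(\pm\rmi,r)$, with eigenvalues $-\nu\Lambda\pm q\tau r$, that is, $0$ and $-2\nu\Lambda$. Hence
\[
E_c=\{\Re(z\zeta):z\in\C\},\qquad \zeta=(\rmi,r)\,g_{(1,n)} .
\]
These two eigenvectors are orthogonal for the scalar product
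\[
[u,\tilde u]=r^2\langle w,\tilde w\rangle+\langle\theta,\tilde\theta\rangle ,
\]
and so are distinct blocks $\C^2g_k$. Therefore $\ker P$ is orthogonal to $E_c$. By \eqref{skew}, $B(u,\cdot)$ is skew-symmetric for this scalar product, since it acts on each component separately.

In the time variable $\nu t$, the second order part of \eqref{abs} does not depend on $\mu$, and the other terms are smooth from $Z\times\R^2$ to $Y$ near $\mu=0$. So the center manifold theorem applies, say with $N=5$. Returning to the time $t$, we obtain a reduced equation $\dot z=F(z,\mu)$. Translations act on $z$ as rotations, and \eqref{refl} acts as $z\mapsto\bar z$. Thus $F(s,\mu)$ is real and odd for real $s$, and $F(z,\mu)=zf(|z|,\mu)$ with the real even function $f(s,\mu)=F(s,\mu)/s$. By Taylor's formula, it remains to show that $f(0,\mu)=\sigma$ and to compute $b:=\frac12f_{ss}(0,0)$.

For real $s$, let $u(s)=se+\psi(se,\mu)$, where
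\[
e=\Re\zeta=\sin(px)\,(-\sin qy,\;r\cos qy).
\]
Invariance of the manifold means that
\begin{equation}\label{inv}
s f(s,\mu)\,u'(s)=\L u(s)-B(u(s),u(s)).
\end{equation}

\emph{The linear coefficient.} At order $s$, \eqref{inv} says that $f(0,\mu)$ is an eigenvalue of $\L$, with eigenvector $u'(0)\neq0$. It is continuous in $\mu$ and vanishes at $\mu=0$, where $u'(0)=e$. By Lemma \ref{l:spec} and Hypothesis \ref{hyp}, the only eigenvalue near zero is $\sigma$. So $f(0,\mu)=\sigma$.

\emph{Computation of $b$.} Let $\mu=0$ and write $u(s)=se+s^2h+s^3\tilde h+\calO(s^4)$, with $h,\tilde h\in\ker P$. At orders $s^2$ and $s^3$, \eqref{inv} reads
\begin{equation}\label{orders}
\L h=B(e,e),\qquad be=\L\tilde h-B(e,h)-B(h,e).
\end{equation}
The potential of $e$ is its first component divided by $\Lambda$, so
\[
B(e,e)=\frac r\Lambda\Big(0,\{-\sin px\sin qy,\ \sin px\cos qy\}\Big)=\frac{rpq}{2\Lambda}\,(0,\sin2px).
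\]
This lies in the block $k=(2,0)$, on which $\L=-4\nu p^2$. As $\L$ is injective on $\ker P$, we get $h=-B(e,e)/(4\nu p^2)$. The first component of $h$ is zero, so its potential vanishes and $B(h,e)=0$. Now take the scalar product of the second equation in \eqref{orders} with $e$. Since $\L\tilde h\in\ker P$,
\begin{equation}\label{key}
b\,[e,e]=-[B(e,h),e]=[h,B(e,e)]=-\frac{[B(e,e),B(e,e)]}{4\nu p^2}<0 .
\end{equation}
Inserting $[e,e]=r^2|\Omega|/2$ and $[B(e,e),B(e,e)]=r^2p^2q^2|\Omega|/(8\Lambda^2)$ gives the stated value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:circle}]
In \eqref{red} the argument of $z$ is constant, and $s=|z|$ solves $\dot s=sf(s,\mu)$. Choose $s_0>0$ such that, for all small $\mu$, we have $f_{ss}\le b$ on $[0,s_0]$ and $f(s_0,\mu)<0$. Then $f_s\le bs$, so $f$ decreases strictly from $\sigma$ to a negative value. If $\sigma\le0$, all solutions in $[0,s_0]$ tend monotonically to $0$. If $\sigma>0$, then $f$ has exactly one zero $s_*$ there. It is simple, hence differentiable in $\mu$, and it attracts $(0,s_0]$; the segment $(0,s_*)$ is a heteroclinic orbit. Stability for \eqref{abs} follows from the center manifold theorem.

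Further, $s_*^2\le2\sigma/|b|=\calO(|\mu|)$, so \eqref{red} gives $s_*^2=(\sigma/|b|)(1+\calO(|\mu|))$. Part 1 follows by differentiating \eqref{sigma} and using $|\DT_0-\DT_j|=(\DT_2-\DT_1)/2$. For part 2, \eqref{roots} shows that $[\DT_1,\DT_2]$ shrinks to $\DT_0$ as $\nu\uparrow\nu_\crit$. The whole interval then lies in the range of small $\mu$, where all modes other than $(1,\pm n)$ remain stable. In its interior $\sigma>0$, and at its endpoints part 1 applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Travelling wave bifurcation}\label{s:tw}

Replacing $y$ by the coordinate $x_2+ct$ translates each solution by $(\bar T-c)t$. This preserves the center manifold and multiplies $z$ by $e^{\rmi q(\bar T-c)t}$, so that \eqref{red} becomes
\begin{equation}\label{frame}
\frac{dz}{dt}=\big(\rmi q(\bar T-c)+f(|z|,\mu)\big)z .
\end{equation}
The original frame is $c=0$. The frame of \cite{ZHR} is $c=T^-$, where $\bar T-c=\DT/2>0$. Expanding \eqref{sigma} in \eqref{frame}, we obtain the results in the form given there.

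\begin{corollary}\label{c:hopf}
Assume Hypothesis \ref{hyp} at $\DT_j$. Let $\DT=\DT_j+\mu_1$, $\omega=\pi n\DT_j/L_2$ and $c=T^-$. If $\DT_1<\DT_2$ and $\nu$ is fixed, the reduced equation is
\[
\frac{dz}{dt}=\rmi\omega z+\mu_1az+bz|z|^2+\calO\big(|z|(|\mu_1|+|z|^2)^2\big),\qquad a=\sigma'+\frac{\rmi q}2,
\]
with $\sigma'\ne0$ from \eqref{slope} and $b<0$. This is a generic supercritical Andronov-Hopf bifurcation. If $\DT_1=\DT_2$ and we unfold by $\nu=\nu_\crit-\varepsilon^2$, the reduced equation is
\begin{align*}
\frac{dz}{dt}={}&\rmi\Big(\omega+\frac{q\mu_1}2\Big)z+\Big(\Lambda\varepsilon^2-\frac{q\mu_1^2}{4\DT_0}\Big)z+bz|z|^2\\
&+\calO\big(|z|\mu_1^4+|z|^3(|\mu_1|+\varepsilon^2+|z|^2)\big).
\end{align*}
The circles of Corollary \ref{c:circle} are stable limit cycles, and in the second case they form an arc joining two supercritical Andronov-Hopf points. As solutions of \eqref{model}, they are travelling waves with velocity exactly $-\bar T$ and frequency $\pi n(T^++T^-)/L_2$.
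\end{corollary}

\begin{remark}
The following comparison with the constants in \cite[\S5]{ZHR} is not needed for the proofs. There $n=1$, $c_1=q\tau$, $c_2=q\DT_0/2$ and $c_3=\nu\Lambda$, so that $c_1^2+c_3^2=2c_1c_2$ at a threshold.

(i) In this notation
\[
a=\frac{\pi(c_2-c_1+\rmi c_3)}{L_2c_3}=\frac{2\pi c_2^2}{L_2(c_1+\rmi c_3)(\rmi c_1-2\rmi c_2-c_3)} .
\]
This is the value derived in the proof there; the statement has the misprint $c_1-\rmi c_3$. Note that $\Im a$ equals $\pi/L_2$ and is not $\calO(\nu^2)$.

(ii) Only the sign of $b$ is intrinsic: rescaling $z$ produces any negative value, including the one printed in \cite{ZHR}. The eigenvector chosen in the proof there corresponds to a coordinate $\tilde z$ with $|z|^2=8c_1c_2|\tilde z|^2$. Its cubic coefficient $8c_1c_2b$ is the printed one times $4\ell^2/(\ell^2+4)$. The discrepancy comes from a missing conjugate term in the function $\psi_{110}$ of \cite{ZHR}, and does not affect the dynamical conclusions.

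(iii) By Corollary \ref{c:circle}, $|\tilde z|^2$ on the cycle is, to leading order, proportional to $(\DT_2-\DT_1)|\mu_1|/\DT_j$. As $\nu\to0$, \eqref{roots} gives $\DT_1\sim\DT_0\nu^2/(2\nu_\crit^2)$ and $\DT_2\to2\DT_0$. This yields the scalings of \cite{ZHR}: $|\tilde z|\propto\nu^{-1}|\mu_1|^{1/2}$ at $\DT_1$ and $|\tilde z|\propto|\mu_1|^{1/2}$ at $\DT_2$.

(iv) The remainder in the degenerate equation of \cite{ZHR} contains all terms $\calO(|z|(\mu_1^2+\varepsilon^2))$. So that equation, with $a$ as in (i), follows from ours, which also determines these terms.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global nonlinear stability}\label{s:global}

We allow arbitrary initial data in $L^2$. Testing \eqref{sys} with $(w,\theta)$ gives
\begin{equation}\label{basic}
\frac12\frac d{dt}\|u\|^2+\nu\|\nabla u\|^2=-\beta\langle V_y,\theta\rangle\le C\|u\|^2,
\end{equation}
and $H^1\subset L^4$ gives $|\langle\{V,f\},g\rangle|\le C\|w\|\,\|\nabla f\|\,\|\nabla g\|$. With these two bounds, the Galerkin method yields a unique global solution, as for the planar Navier-Stokes equations \cite[Chapter III]{Temam}. It satisfies $u\in C_tL^2\cap L^2_tH^1_0$ and $u_t\in L^2_tH^{-1}$ on bounded time intervals, which justifies the testing below.

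\begin{lemma}\label{l:energy}
Let $\DT\neq0$ and $\kappa=\beta/\tau$. Then $\calE=\|w\|^2-\kappa\|\nabla V\|^2+\|\theta\|^2$ satisfies
\[
\frac{d\calE}{dt}=-2\nu\big(\|\nabla w\|^2-\kappa\|w\|^2+\|\nabla\theta\|^2\big).
\]
\end{lemma}

\begin{theorem}\label{t:global}
Let $\DT<0$ or $\DT>\DT_*$, that is, $\gamma:=1-\DT_*/\DT>0$. Then every solution of \eqref{model} satisfies
\[
\|\rho(t)-\rho_{ss}\|^2\le\max(\gamma,\gamma^{-1})\,e^{-2\pi^2\nu t/L_1^2}\,\|\rho(0)-\rho_{ss}\|^2,\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
For $n=1$ and $\nu\to0$, the interval $(\DT_1,\DT_2)$ increases to $(0,\DT_*\ell^2/(\ell^2+4))$ by \eqref{roots}. So every $\DT\in(0,\DT_*)$ is linearly unstable for suitable $\nu$ and $L_2$, and both thresholds are sharp. The theorem in \cite[\S8]{ZHR} asserts the same rate. The last display of its proof has no prefactor, but one is needed in general: by \eqref{basic}, $\|u\|$ initially grows if $w=\Re g_{(1,1)}$, $\theta=-V_y$ and $\nu$ is small.
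\end{remark}

\begin{proof}[Proof of Lemma \ref{l:energy}]
Test the first equation of \eqref{sys} with $\phi=w-\kappa V$ and the second with $\theta$, and add. The brackets drop out by \eqref{skew} and $\{V,V\}=0$. The coupling terms sum to $\tau\langle\theta_y,\phi\rangle+\tau\langle\phi_y,\theta\rangle=0$. What remains is the claim, because $\langle w_t,V\rangle=\frac12\frac d{dt}\|\nabla V\|^2$ and $\langle\nabla w,\nabla V\rangle=\|w\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Let $w_k,\theta_k$ be the coefficients of $w,\theta$ in the basis $g_k/\|g_k\|$. Then
\[
\calE=\sum_k\calE_k,\qquad \calE_k=(1-\kappa/\Lambda_k)|w_k|^2+|\theta_k|^2 .
\]
Since $\Lambda_k\ge\pi^2/L_1^2$, each weight $1-\kappa/\Lambda_k$ lies between $1$ and $1-\kappa L_1^2/\pi^2=\gamma$. In particular $\calE_k\ge0$, and Lemma \ref{l:energy} gives
\[
\frac{d\calE}{dt}=-2\nu\sum_k\Lambda_k\calE_k\le-\frac{2\pi^2\nu}{L_1^2}\,\calE .
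\]
Moreover $\min(1,\gamma)\|u\|^2\le\calE\le\max(1,\gamma)\|u\|^2$ and $\|u\|^2=2\|\rho-\rho_{ss}\|^2$. The estimate follows.
\end{proof}

\end{document}
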